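\documentclass{lmcs}
\usepackage{amsmath,amssymb,hyperref}

\newcommand*\Nat{\mathbb{N}}
\newcommand*\Int{\mathbb{Z}}
\newcommand*\Real{\mathbb{R}}
\newcommand*\OA{\mathcal{O}}
\newcommand*\eps{\varepsilon}
\newcommand*\wt{\operatorname{wt}}
\newcommand*\low{\operatorname{low}}
\newcommand*\kw[1]{\textup{\textsf{#1}}}

\begin{document}

\title{Approximating Real-Time Energy Problems with Any Number of Clocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that the least initial energy with which a timed automaton
  can meet a reachability, coverability or B\"uchi objective can be
  computed to any precision.  This holds for any number of clocks and
  arbitrary integer rates and prices, although exact energy problems
  are undecidable in this generality.  The associated gap problem is
  EXPSPACE-complete, and pseudo-polynomial time suffices when the
  number of clocks is fixed.  With a battery of bounded capacity, or
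  with a second resource, no approximation algorithm exists.
\end{abstract}

\maketitle

\section{Introduction}

The controller of a battery-powered device has to meet timing
constraints while keeping the stored energy from falling below zero.
Given a model of such a device, its designer will want to know:
\begin{itemize}
\item \textit{How much energy must be on board at the start in order
    to reach a given goal?}
\item \textit{How much is needed to carry out a recurring task
    forever?}
\item \textit{How large does the battery have to be?}
\end{itemize}
The standard models for these questions are timed automata whose
states and transitions produce or consume energy.  With four clocks,
it is already undecidable whether a given initial energy permits an
infinite run~\cite{BLM14}.  Algorithms have therefore been developed
for restricted models, most of them with a single clock.  Here we keep
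the full model and ask for the answer up to a prescribed error $\eps$.

As an example of the difficulty, consider a satellite with a
transmission window which recurs once per orbit.  Its controller
chooses, once and for all, the offset $x\in[0,1]$ of this window from
sunrise.  Two clocks suffice to model this.  Suppose that the energy
balance of one orbit is $3x-1$ in one operating mode and $1-3x$ in
another, and that the mission has long phases in both modes.  The
offset $x=1/3$ loses nothing.  If time is discretized and $x$ is
thereby moved by $\delta$, then $3\delta$ energy units are lost in
\emph{every} orbit of one of the modes.  A single rounding error can
thus be paid for arbitrarily often, and there is no evident bound on
the length of the runs which have to be considered.

We show that the first two questions can nevertheless be answered to
any precision (Theorem~\ref{th:main}).  We allow any number of clocks,
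strict and non-strict guards, rates and prices of both signs, and an
unbounded time horizon.  For a fixed number of clocks, the algorithm
takes time polynomial in the size of the automaton, its largest
constant and $1/\eps$.  In general it uses exponential space, and we
prove a matching lower bound (Theorem~\ref{th:expspace}).  The third
question behaves differently: the least sufficient capacity of a
battery cannot be approximated within any constant factor, and neither
can the least initial supply of two resources
(Theorem~\ref{th:battery}).

The core of the paper is a shortening theorem.  At the expense of
$\eps$ additional initial energy, every finite run can be replaced by
one of bounded length which has the same end points and either
achieves at least the same energy balance or contains a cycle which
gains energy.  To prove this, we round the fractional parts of all
time stamps one binary digit at a time.  A fractional part which is
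remembered only briefly is cheap to round.  One which is remembered
for a long time acts as a constant, so the corresponding part of the
run has one degree of freedom less and can first be shortened by
induction.  B\"uchi objectives need a further step, because it can
happen that no finite set of fractional parts supports an accepting
run.  We handle them using runs which converge geometrically.

\subsection*{Related work}

Energy problems for weighted timed automata were introduced
in~\cite{BFLMS08}.  One-clock automata with prices on transitions are
treated in~\cite{BFLM10}, and one-clock automata without such prices
but with $\omega$-regular objectives in~\cite{DFS22}, whose authors
consider it unrealistic to lift the restriction to one clock.  Our
starting point is the work of Cachera, Fahrenberg and
Legay~\cite{CFL19}.  They decide reachability, coverability and
B\"uchi acceptance for a model with non-negative rates, non-positive
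prices and a global time budget, and they propose the extension to
clock constraints and resets as future work.

The closest results for several clocks are those of Bouyer, Larsen and
Markey~\cite{BLM14}.  Besides the undecidability mentioned above, they
show that the existence of \emph{some} sufficient initial energy for
an infinite run is in PSPACE, and that their problem for runs of
bounded duration is in NEXPTIME.  Hard upper bounds on the energy lead
to undecidability of the exact problems~\cite{Qua11,Mar11};
\cite{BBF18} regains decidability for flat automata built from
segments which end by resetting all clocks.  We know of no earlier
algorithm which approximates the least initial energy in the
unrestricted model.  Approximation has been studied for several
\emph{final} costs~\cite{FSSW18} and for weighted timed games, where
it is impossible in general~\cite{GO24} and possible under a time
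bound~\cite{VO26}.  These problems do not constrain the accumulated
weight of every prefix of a run.

We borrow several techniques.  The translation of clocks into ordered
registers is well known, see~\cite{FHL16}.  Rounding by a common
threshold underlies digitization~\cite{HMP92} and the corner-point
abstraction~\cite{BBL08}, and rounding one binary digit at a time
comes from discrepancy theory~\cite{LSV86}.  Our induction resembles
Rackoff's~\cite{Rac78}, and the EXPSPACE lower bound uses Lipton's
idea of repeated squaring~\cite{Lip76}.  The description of infinite
sequences by a limit and a direction is close to the elimination of
Ramsey quantifiers in~\cite{BGLZ24}.  Simulations of counter machines
which use only strict tests appear in~\cite{HR00}.

\section{Energy Timed Automata}\label{se:eta}

A \emph{guard} over a finite set $X$ of clocks is a conjunction of
constraints $c\bowtie m$ with $c\in X$, $m\in\Nat$ and
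${\bowtie}\in\{<,\le,=,\ge,>\}$.

\begin{defi}
  An \emph{energy timed automaton} (ETA) $A=(S,s_0,F,X,T,r)$ has a
  finite set $S$ of states, an initial state $s_0\in S$, accepting
  states $F\subseteq S$, a finite set $X$ of clocks, \emph{rates}
  $r:S\to\Int$, and a finite set $T$ of transitions $(s,g,Y,p,s')$.
  Here $s,s'\in S$, $g$ is a guard, $Y\subseteq X$ is the set of
  clocks to be reset, and $p\in\Int$ is the \emph{price}.
\end{defi}

A configuration $(s,\nu,w)$ consists of a state, a valuation
$\nu:X\to\Real_{\ge0}$ and an energy level $w\in\Real$.  We write
$(s,\nu,w)\leadsto(s',\nu',w')$ if there are a delay $d\ge0$ and a
transition $(s,g,Y,p,s')$ such that $\nu+d$ satisfies $g$, $\nu'$ is
$\nu+d$ with the clocks in $Y$ set to $0$, and $w'=w+r(s)d+p$.  The
step is \emph{feasible} if $w$, $w+r(s)d$ and $w'$ are non-negative.
A \emph{feasible run from $w_0\ge0$} is a finite or infinite sequence
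of feasible steps which starts in $(s_0,\mathbf0,w_0)$.

We consider three objectives.  \emph{Reachability} asks for a finite
run which ends in $F$.  \emph{Coverability} asks in addition that its
final energy be at least a given $y\in\Nat$.  \emph{B\"uchi
  acceptance} asks for an infinite run which visits $F$ infinitely
often.  Given an objective, the \emph{value} of $A$ is
\[
  V(A)=\inf\{w_0\ge0\mid\text{some feasible run from $w_0$ meets the
    objective}\}\in[0,\infty].
\]
Every initial energy above $V(A)$ is sufficient.

\begin{prob}[Approximation]\label{prb:approx}
  Given $A$, an objective and $\eps=1/m$ for an integer $m\ge1$,
  decide whether $V(A)=\infty$, and if not, compute a rational number
  within $\eps$ of $V(A)$.
\end{prob}

\begin{prob}[Gap]\label{prb:gap}
  Given in addition a rational number $w$ such that $V(A)\le w$ or
  $V(A)\ge w+\eps$, decide which of the two holds.
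\end{prob}

Numbers are written in binary unless we say otherwise.  We denote by
$\|A\|$ the length of the description of $A$ and the objective when
all numbers are written in unary.

State invariants can be moved into the guards.  A time bound, or the
requirement that time diverge, can be expressed with one more clock.
The automata of~\cite{CFL19} with rational data are, after scaling, a
special case: a lower bound on the energy at a transition is checked
by paying that amount and refunding it after an intermediate state of
rate~$0$.

\section{Order Automata}

It will be convenient to work with the fractional parts of time stamps
instead of clock values, because these do not change when time passes.

\begin{defi}
  An \emph{order automaton} $\OA$ with $k\ge1$ registers has a finite
  set $Q$ of states, an initial state $q_0$, a set of accepting
  states, a finite set $P_0\subseteq[0,1]$ of \emph{constants} with
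  $0,1\in P_0$, and finitely many edges $(q,\varphi,f,q')$.  The guard
  $\varphi$ is a conjunction of comparisons $<$ and $\le$ between
  constants and the coordinates of two tuples $v,v'\in[0,1]^k$.  The
  \emph{weight} $f(v,v')$ is an affine function with integer
  coefficients.  The automaton is \emph{closed} if its guards use only
  $\le$.
\end{defi}

Throughout, $a\ge1$ is an integer which bounds, for each edge, the sum
of the absolute values of the coefficients of $f$, including the
constant term.

A \emph{configuration} is a pair $(q,v)$ with $v\in[0,1]^k$; the
coordinates of $v$ are its \emph{values}.  Note that the energy is not
part of the configuration.  An edge $(q,\varphi,f,q')$ allows a step
of weight $f(v,v')$ from $(q,v)$ to $(q',v')$ if $\varphi(v,v')$
holds.  A \emph{run} is a sequence of consecutive steps.  For a finite
run $\rho$, let $\wt(\rho)$ be the sum of its weights and
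$\low(\rho)\le0$ the least weight of a prefix of $\rho$, including the
empty prefix.  An infinite run from $(q_0,\mathbf0)$ is
\emph{accepting} if it visits accepting states infinitely often, and
\emph{feasible from $w_0$} if all its prefixes have weight at least
$-w_0$.  Let $V(\OA)$ be the infimum of all $w_0$ from which some
accepting run is feasible.

\begin{lem}\label{le:translate}
  For an ETA $A$ with $n$ clocks and any of the three objectives,
  there is an order automaton $\OA$ with $n+1$ registers, constants
  $\{0,1\}$, $|Q|\le\|A\|^{O(n+1)}$ and $a\le2\|A\|$, such that
  $V(\OA)=V(A)$.
\end{lem}

\begin{proof}
  Let $c_1,\dotsc,c_n$ be the clocks and $M$ the largest constant in a
  guard.  Register $x_0$ holds the fractional part of the current
  time, and $x_i$ that of the last reset time of $c_i$.  A state of
  $\OA$ consists of a state $s$ of $A$, a bit, and numbers
  $m_1,\dotsc,m_n$.  Here $m_i$ is the difference between the integer
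  parts of the current time and of the last reset time of $c_i$,
  truncated at $M+1$.  For $m\le M$, the constraint $c_i\bowtie m$ is
  equivalent to $m_i-m+x_0-x_i\bowtie0$.  As $|x_0-x_i|<1$, its truth
  value is determined by the state if $m_i\ne m$, and it is the
  comparison $x_0\bowtie x_i$ otherwise.

  There are three kinds of edges, each of which preserves whatever is
  not mentioned.
  \begin{itemize}
  \item A \emph{delay} has guard $x_0\le x_0'<1$ and weight
    $r(s)(x_0'-x_0)$.
  \item A \emph{tick} has guard $x_0'=0$ and weight $r(s)(1-x_0)$, and
    it replaces each $m_i$ by $\min(m_i+1,M+1)$.
  \item A \emph{switch} executes a transition $(s,g,Y,p,s')$.  It
    checks $g$ as above, moves to $s'$, has weight $p$, and sets
    $x_i'=x_0$ and $m_i=0$ for $c_i\in Y$.
  \end{itemize}
  The bit is $1$ initially and after a switch, and $0$ after the other
  edges.  Steps of $A$ correspond to finite sequences of delays and
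  ticks followed by a switch.  The energy is monotone along each such
  sequence before the switch, so the correspondence preserves
  feasibility.

  For B\"uchi acceptance, the accepting states are those with $s\in F$
  and bit $1$.  For coverability, these states instead get an edge of
  weight $-y$ to a new state, which has a loop of weight $0$ and is
  the only accepting state.  Reachability is the case $y=0$.
\end{proof}

\section{Shortening Finite Runs}\label{se:short}

In this section we fix a \emph{closed} order automaton with at most
$K$ states, $k$ registers and constants $P_0$.  All runs are finite
and may start in any configuration.

\subsection{Schemes}

A run may be long because it repeats a cycle which gains very little
energy.  We therefore allow one such cycle to be marked instead of
repeated.

\begin{defi}
  A \emph{scheme} is either a run, in which case it is called
  \emph{plain}, or a run together with a factorization
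  $\alpha\beta\gamma$ such that $\beta$ starts and ends in the same
  configuration and $\wt(\beta)>0$.  In the second case $\beta$ is
  called the \emph{pump} of the scheme $\sigma$, and we put
  $\wt(\sigma)=\infty$ and $\low(\sigma)=\low(\alpha\beta)$.
\end{defi}

The length, end points and values of a scheme are those of its
underlying run.  If $\sigma$ has a pump, then
\begin{equation}\label{eq:unroll}
  \low(\alpha\beta^m\gamma)=\low(\sigma)\text{ for all large $m$},
  \qquad\text{and}\qquad\lim_{m\to\infty}\wt(\alpha\beta^m\gamma)=\infty.
\end{equation}

\begin{defi}
  A scheme $\sigma'$ \emph{replaces} $\sigma$ \emph{at cost $\eps$} if
  the two have the same first and the same last configuration,
  $\wt(\sigma')\ge\wt(\sigma)$, and
  $\low(\sigma')\ge\low(\sigma)-\eps$.
\end{defi}

Costs add up when one replacement follows another.  As no weight is
lost, they do not add up over the pieces of a run:

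\begin{lem}\label{le:subst}
  Let a scheme $\sigma$ be cut into runs $\rho_1,\dotsc,\rho_m$, with
  cuts at both ends of its pump if it has one.  Suppose that
  $\sigma_i$ replaces $\rho_i$ at cost $\eps$ for each $i$.  Then the
  concatenation of the runs underlying $\sigma_1,\dotsc,\sigma_m$
  underlies a scheme which replaces $\sigma$ at cost $\eps$.
\end{lem}

\begin{proof}
  Call $i$ \emph{relevant} if $\sigma$ is plain or $\rho_i$ lies
  before the end of its pump.  If some $\sigma_i$ with $i$ relevant
  has a pump, mark the first such pump.  Otherwise, if $\sigma$ has a
  pump, mark the factor which takes its place; this is again a cycle
  of positive weight.  In the remaining case all schemes are plain and
  nothing is marked.  In each case the weight has not decreased.  A
  prefix which counts for $\low$ and ends in piece $i$ has $i$
  relevant and passes only through plain pieces before.  Its weight is
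  thus at least
  $\sum_{j<i}\wt(\rho_j)+\low(\rho_i)-\eps\ge\low(\sigma)-\eps$.
\end{proof}

\begin{lem}\label{le:cycles}
  A scheme $\sigma$ with values in a finite set $\Gamma$ can be
  replaced at cost $0$ by a scheme of length at most $2K|\Gamma|^k$
  which uses only configurations of $\sigma$.
\end{lem}

\begin{proof}
  There are at most $K|\Gamma|^k$ configurations with values in
  $\Gamma$.  Let first $\sigma$ be plain, and consider the first
  repetition of a configuration.  If the cycle which it closes has
  weight at most $0$, delete the cycle and start again; this decreases
  neither $\wt$ nor $\low$.  The process ends with a run without
  repetitions, or with a run $\alpha\beta\gamma$ whose first
  repetition closes a cycle $\beta$ of positive weight.  In the latter
  case, mark $\beta$ and delete all cycles from $\gamma$, whatever
  their weight.  Each of $\alpha\beta$ and $\gamma$ then has length at
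  most $K|\Gamma|^k$.

  If $\sigma=\alpha\beta\gamma$ has a pump, apply this process to
  $\alpha\beta^m\gamma$.  By~\eqref{eq:unroll} we can choose $m$ such
  that this run has the same $\low$ as $\sigma$ and is heavier than
  each of the finitely many runs over $\Gamma$ without repetitions.
  The result must then have a pump.
\end{proof}

\subsection{Rounding}

Let $\Gamma$ be a finite set with $P_0\subseteq\Gamma\subseteq[0,1]$.
Its \emph{gaps} are the open intervals between consecutive elements.
Number the configurations of a scheme by \emph{positions}
$0,1,2,\dotsc$ A gap is \emph{occupied} at a position if it contains a
value of that configuration.  A \emph{stay} is a pair $(I,J)$ where
$I$ is a gap and $J$ is a maximal interval of positions at which $I$
is occupied.  Its \emph{duration} is the number of positions in $J$.

\begin{lem}\label{le:round}
  Let $\sigma$ be a scheme whose end points have values in $\Gamma$.
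  Suppose that all gaps have length at most $h$ and all stays have
  duration at most $\Lambda$.  Then $\sigma$ can be replaced at cost
  $4ah\Lambda$ by a scheme with values in $\Gamma$ and the same edges.
  At each position, the new values are obtained from the old ones by a
  function which fixes $\Gamma$ pointwise.
\end{lem}

\begin{proof}
  For each stay $(I,J)$ with $I=\mathopen]x^-,x^+\mathclose[$ we shall
  choose a threshold $\theta\in I$.  At all positions in $J$, we round
  a value $x\in I$ to $x^-$ if $x<\theta$ and to $x^+$ otherwise.  A
  guard compares only constants and values at equal or adjacent
  positions.  If two such numbers lie in the same gap, then they
  belong to the same stay and are rounded by the same monotone map.
  Otherwise they are weakly separated by a point of $\Gamma$, before
  and after rounding.  Hence all non-strict inequalities are
  preserved, and every choice of thresholds gives a run with the same
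  end points.

  Weights are affine, so the change in the weight of any factor of the
  run is a sum of \emph{contributions}, one from each stay.  The stay
  $(I,J)$ contributes only to steps which start or end in $J$.  In a
  single step, the absolute values of all contributions sum to at most
  $ah$.  If $\theta$ is uniformly distributed in $I$, then the
  expected rounded value of $x$ is $x$, so the expected contribution
  of the stay to any factor is $0$.

  Suppose that $\sigma$ has a pump $\beta$ from position $s$ to
  position $t$.  The same gaps are occupied at $s$ and at $t$.  Call
  the stays which contain $s$ or $t$ \emph{special}.  For each such
  gap, give its one or two special stays a common threshold, chosen so
  that their joint contribution to $\beta$ is non-negative.  This
  ensures that $\beta$ remains a cycle.  All other stays, and all
  stays of a plain scheme, are \emph{ordinary}.  For each of them,
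  choose a threshold for which its contribution to the whole run is
  non-negative.

  If $\sigma$ is plain, its weight does not decrease.  Otherwise, each
  ordinary stay contributes either only to steps of $\beta$ or to none
  of them, so the weight of $\beta$ does not decrease.

  Finally, consider the prefix up to a position $m$, with $m\le t$ if
  there is a pump.  Ordinary stays which end before $m$ contribute a
  non-negative amount to it, and those which begin after $m$
  contribute nothing.  Those which contain $m$ contribute only to its
  last $\Lambda$ steps.  Special stays contribute only to the
  $2\Lambda$ steps around $s$ and the $\Lambda$ steps before $t$.  The
  prefix thus loses at most $4ah\Lambda$.
\end{proof}

\subsection{The Shortening Theorem}

Let $D_i$ be the set of multiples of $2^{-i}$ in $[0,1]$.  For a
finite set $P\subseteq[0,1]$, a scheme is \emph{$(P,j)$-thin} if each
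of its configurations has at most $j$ distinct values outside $P$.
Lemma~\ref{le:cycles} preserves this property, and so does
Lemma~\ref{le:round} if $P\subseteq\Gamma$.  Fix an integer
\begin{equation}\label{eq:B}
  B\ge\max\bigl\{K,\;36ka,\;|P_0|+3k+1,\;16(7k)^k\bigr\}.
\end{equation}

\begin{thm}\label{th:short}
  Let $0\le j\le k$ and $0<\eps\le1$, and let $P\supseteq P_0$ have at
  most $|P_0|+k-j$ elements.  Every $(P,j)$-thin run $\rho$ can be
  replaced at cost $\eps$ by a $(P,j)$-thin scheme of length at most
  $(B/\eps)^{(7k)^{j+1}}$.
\end{thm}

Every run is $(P_0,k)$-thin, so the case $j=k$ applies to all runs.

\begin{proof}
  We use induction on $j$, for all $P$ and $\eps$ at once.  For $j=0$
  all values lie in $P$, and Lemma~\ref{le:cycles} gives length at
  most $2K|P|^k\le B^{k+2}\le B^{7k}$.

  Let $j\ge1$, and put $C=(7k)^j$, so that $B\ge16C$.  Let $\Gamma_i$
  be the union of $D_i$, $P$ and the values of the two end points of
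  $\rho$.  Define
  \[
    \eps_i=B\,2^{-i/(2C)},\qquad i_0=\lceil4C\log_2(B/\eps)\rceil.
  \]
  Then $(B/\eps_i)^C=2^{i/2}$ and $\eps_{i_0}\le\eps^2/B\le1$.  Using
  $1-2^{-x}\ge x/2$ for $x\in[0,1]$, we get
  \begin{equation}\label{eq:sum}
    \sum_{i\ge i_0}2\eps_i\le8C\eps_{i_0}\le\eps/2.
  \end{equation}
  The main step is the following claim.
  \begin{quote}
    \textit{For $i\ge i_0$, every $(P,j)$-thin scheme $\sigma$ with
      the end points of $\rho$ and with values in $\Gamma_{i+1}$ can
      be replaced at cost $2\eps_i$ by a $(P,j)$-thin scheme with
      values in $\Gamma_i$.}
  \end{quote}

  To prove it, we divide $\sigma$ into consecutive \emph{windows},
  each starting at the position where the previous one ends.  Suppose
  that a window starts at a position $s$ which is not the last one.
  Call the values outside $P$ at position $s$ \emph{free}; there are
  at most $k$ of them.  The \emph{release} of a free value is the
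  first position after $s$ at which it does not occur.
  \begin{itemize}
  \item If there is no free value, the window is $[s,s+1]$.
  \item If there are free values and all have a release, the window is
    $[s,s']$, where $s'$ is the latest release.  We cut it at all
    releases and at $s'-1$.
  \item If some free value has no release, the window extends to the
    end of $\sigma$.
  \end{itemize}
  Windows of the first two kinds are called \emph{complete}.  We also
  cut at the ends of all windows and at the ends of the pump, if there
  is one.  Each window is thereby divided into at most $k+3$ pieces.

  Every piece either is a single step or has a value $x\notin P$ which
  occurs in all its configurations.  Indeed, in a window of the second
  kind, the value released last occurs at all positions from $s$ to
  $s'-1$, and in a window of the third kind some free value occurs
  throughout.  A piece with such a value $x$ is
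  $(P\cup\{x\},j-1)$-thin.  By the induction hypothesis, it can be
  replaced at cost $\eps_i$ by a scheme of length at most $2^{i/2}$
  which is $(P\cup\{x\},j-1)$-thin and hence $(P,j)$-thin.  We do this
  for all pieces which are not single steps.  By Lemma~\ref{le:subst},
  we obtain a $(P,j)$-thin scheme $\sigma'$ which replaces $\sigma$ at
  cost $\eps_i$.  Each window of $\sigma'$ has at most $(k+3)2^{i/2}$
  steps, and the configurations at the cuts are unchanged.

  We show next that no gap $I$ of $\Gamma_i$ is occupied at all cuts
  of a complete window, including its ends.  The values at the cuts
  lie in $\Gamma_{i+1}$, and $I$ contains at most one point of
  $\Gamma_{i+1}$.  If $I$ is occupied at the start of the window, then
  this point is a free value there.  It does not occur at its release,
  which is a cut, so $I$ is not occupied at that cut.

  Hence no stay of $\sigma'$ with respect to $\Gamma_i$ contains a
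  complete window.  Only the last window can be incomplete, so every
  stay lies within two consecutive windows and has duration at most
  $2(k+3)2^{i/2}+1\le9k\,2^{i/2}$.  Lemma~\ref{le:round} now rounds
  $\sigma'$ to $\Gamma_i$ at cost
  \[
    4a\cdot2^{-i}\cdot9k\,2^{i/2}\le B\,2^{-i/2}\le\eps_i.
  \]
  This proves the claim.

  As $\rho$ is finite, Lemma~\ref{le:round} rounds it to
  $\Gamma_{i_1}$ at cost $\eps/2$ for some sufficiently large
  $i_1\ge i_0$.  We apply the claim for $i=i_1-1,\dotsc,i_0$.
  By~\eqref{eq:sum}, the result is a $(P,j)$-thin scheme with values
  in $\Gamma_{i_0}$ which replaces $\rho$ at cost $\eps$.  We have
  \[
    |\Gamma_{i_0}|\le2^{i_0}+1+|P|+2k\le2(B/\eps)^{4C}+B
    \le(B/\eps)^{4C+1}.
  \]
  Lemma~\ref{le:cycles} therefore reduces the length to at most
  $(B/\eps)^{(4C+1)k+2}\le(B/\eps)^{7kC}$.
\end{proof}

\section{Infinite Runs}\label{se:inf}

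We now fix an order automaton $\OA$ with $k\ge2$ registers and
constants $\{0,1\}$, which need not be closed.  One might hope that
Theorem~\ref{th:short} allows us to restrict all values to a fine
grid.  For accepting infinite runs this fails, even in closed
automata.

\begin{exa}\label{ex:nogrid}
  Take two registers $x,y$, an initial state $q$ and an accepting
  state $q'$.  A loop at $q$ preserves the registers and has weight
  $y-x$.  An edge from $q$ to $q'$ has guard $y\le x'\le y'$ and
  weight $-1$, and an edge back to $q$ preserves the registers and has
  weight $0$.  From initial energy $1$, we can visit $q'$ with
  $(x,y)=(0,\frac12),(\frac12,\frac34),(\frac34,\frac78),\dotsc$ and
  recharge on the loop between visits.  An accepting run with finitely
  many values eventually has $x=y$, and it is then not feasible from
  any initial energy.
\end{exa}

We shall therefore use the grid only between visits to an accepting
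state, and describe the values at these visits separately.

\subsection{Witnesses}

Let $P\subseteq[0,1]$ be finite with $0,1\in P$.  The \emph{$P$-type}
of a tuple is the set of all comparisons $<$ and $=$ which hold among
its coordinates and the elements of $P$.  We define a closed order
automaton $\OA_P$ with constants $P$.  Its states are triples
$(q,\tau,b)$, where $q\in Q$, $\tau$ is a $P$-type of $k$-tuples, and
$b\in\{0,1\}$.  Let $(q,\varphi,f,q')$ be an edge of $\OA$, let
$\vartheta$ be the $P$-type of a pair $(u,u')$ which satisfies
$\varphi$, and let $\tau,\tau'$ be the $P$-types of $u,u'$.  Then for
both values of $b$, $\OA_P$ has an edge from $(q,\tau,b)$ to
$(q',\tau',1)$ with weight $f$, whose guard is $\vartheta$ with $<$
relaxed to $\le$.  The bit serves only to exclude empty runs.

We only need sets with $|P|\le2k+2$.  There are at most $(2k|P|)^k$
types of $k$-tuples, so $\OA_P$ has at most $K=2|Q|(4k(k+1))^k$
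states.  Let $B$ be the least integer satisfying~\eqref{eq:B} for this
$K$ and $2k+2$ constants, and put
\[
  L=(2B)^{(7k)^{k+1}},\qquad N=\lceil\log_2(8a(L+1))\rceil,\qquad H=aL.
\]
Note that $N=2^{O(k\log k)}\log(2a|Q|)$ and $H+1\le2^N$.

\begin{defi}
  Let $(q,v)$ and $(q',v')$ be configurations of $\OA$.  Let $P$
  consist of $0$, $1$ and the coordinates of $v$ and $v'$, and let
  $\tau,\tau'$ be the $P$-types of $v,v'$.  A \emph{witness} from
  $(q,v)$ to $(q',v')$ is a scheme of $\OA_P$ from $((q,\tau,0),v)$ to
  $((q',\tau',1),v')$ which has length at most $L$ and values in
  $D_N\cup P$.
\end{defi}

Every witness $\sigma$ satisfies $\low(\sigma)\ge-H$ and
$\wt(\sigma)\ge-H$.

\begin{lem}\label{le:witness}\leavevmode
  \begin{enumerate}
  \item For every non-empty finite run $\rho$ of $\OA$, there is a
    witness $\sigma$ between its end points with
    $\wt(\sigma)\ge\wt(\rho)$ and $\low(\sigma)\ge\low(\rho)-1$.
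  \item For every witness $\sigma$, real number $y\le\wt(\sigma)$ and
    $\eta>0$, there is a non-empty run $\rho$ of $\OA$ between its end
    points with $\wt(\rho)\ge y-\eta$ and
    $\low(\rho)\ge\low(\sigma)-\eta$.
  \end{enumerate}
\end{lem}

\begin{proof}
  (1) Labeling each step of $\rho$ with its $P$-type gives a run of
  $\OA_P$.  Theorem~\ref{th:short} replaces it at cost $1/2$ by a
  scheme of length at most $L$.  Lemma~\ref{le:round} rounds this
  scheme to $D_N\cup P$ at cost $4a2^{-N}(L+1)\le1/2$.

  (2) Using~\eqref{eq:unroll} if necessary, we get a run of $\OA_P$
  with weight at least $y$ and the same $\low$ as $\sigma$.  Let
  $v=v_0,\dotsc,v_m=v'$ be its tuples and
  $\vartheta_1,\dotsc,\vartheta_m$ the types of its edges; $m\ge1$
  because the bit changes.  Any two tuples of the same $P$-type are
  related by an increasing bijection of $[0,1]$ which fixes $P$.
  Starting from $u_0=v$, we can thus choose $u_1,\dotsc,u_m$ in turn
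  so that $(u_{i-1},u_i)$ has type exactly $\vartheta_i$.  The tuple
  $u_m$ has the type of $v'$, whose coordinates lie in $P$, so
  $u_m=v'$.  For $0<\lambda\le1$, consecutive pairs of the tuples
  $(1-\lambda)v_i+\lambda u_i$ also have the types $\vartheta_i$.
  These tuples hence form a run of $\OA$ from $(q,v)$ to $(q',v')$,
  which is as required for small $\lambda$.
\end{proof}

\subsection{Chains}

For states $q,q'$, let
$R_{q,q'}\subseteq\Real^{k+1}\times\Real^{k+1}$ be the set of pairs
$((v,w),(v',w'))$ such that $v,v'\in[0,1]^k$ and some witness $\sigma$
from $(q,v)$ to $(q',v')$ satisfies
\[
  w+\low(\sigma)\ge-1\qquad\text{and}\qquad w+\wt(\sigma)\ge w'.
\]

\begin{defi}
  Let $w_0\ge0$ and $z_0=(\mathbf0,w_0)$.  A \emph{chain from $w_0$}
  consists of an accepting state $q$ and points
  $z_1,z_2,\dotsc\in\Real^{k+1}$ with $(z_0,z_1)\in R_{q_0,q}$ and
  $(z_i,z_{i+1})\in R_{q,q}$ for all $i\ge1$.  It is \emph{strong} if
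  the $z_i$ converge, and $(z_0,z_i)\in R_{q_0,q}$ and
  $(z_i,z_j)\in R_{q,q}$ for all $1\le i<j$.
\end{defi}

Every subsequence of a strong chain is a strong chain.

\begin{lem}\label{le:chain}\leavevmode
  \begin{enumerate}
  \item If there is a chain from $w_0$, then $V(\OA)\le w_0+2$.
  \item If some accepting run is feasible from $w_0$, then there is a
    strong chain from $w_0$.
  \item If $V(\OA)<\infty$, then there is a strong chain from $2H+2$.
  \end{enumerate}
\end{lem}

\begin{proof}
  We write $z_i=(v_i,w_i)$.

  (1) Apply Lemma~\ref{le:witness}(2) to the witness for
  $(z_i,z_{i+1})$, with $y=w_{i+1}-w_i$ and $\eta=2^{-i-1}$.  The
  concatenation of the resulting runs for $i=0,1,\dotsc$ is accepting.
  If we start with energy $w_0+2$, then by induction run number $i$
  starts with energy at least $w_i+1+2^{-i}$.  During this run the
  energy is at least $2^{-i}-2^{-i-1}>0$.

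  (2) Some accepting state $q$ is visited infinitely often.  Let
  $(v_i,w_i)$, for $i\ge1$, be the values and energy levels at the
  visits after the first step.  Passing to a subsequence, we may
  assume that the $v_i$ converge and that the $w_i$ either converge or
  increase to infinity.  In the first case,
  Lemma~\ref{le:witness}(1) shows that we have a strong chain.  In the
  second case we may assume that all $w_i\ge H$.  The run between any
  two of the visits has non-negative weight, so it has a witness
  $\sigma$ with $\wt(\sigma)\ge0$.  As $\low(\sigma)\ge-H$, the points
  $(v_i,H)$ form a strong chain.

  (3) By (2) there is a strong chain from some $w_0$.  Let $w^*$ be
  the limit of the $w_i$; we may assume $|w_i-w^*|\le1$ for all
  $i\ge1$.  Replace these $w_i$ by $w_i-w^*+H+1\in[H,H+2]$, and $w_0$
  by $2H+2$.  The same witnesses still apply, because each has
  $\low\ge-H$ and $\wt\ge-H$, and the differences $w_j-w_i$ for
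  $i,j\ge1$ are unchanged.
\end{proof}

\subsection{Finite Certificates}

Call an affine form on $\Real^{k+1}\times\Real^{k+1}$ \emph{small} if
its coefficients, including the constant term, are integers of
absolute value at most $2^N(H+1)$.  Two points of this space are
\emph{equivalent} if every small form has the same sign (negative,
zero or positive) at both.

\begin{lem}\label{le:equiv}
  Each $R_{q,q'}$ is a union of equivalence classes.
\end{lem}

\begin{proof}
  Let $((v,w),(v',w'))\in R_{q,q'}$ with witness $\sigma$, and let
  $((\tilde v,\tilde w),(\tilde v',\tilde w'))$ be equivalent to it.
  Let $P$ and $\tilde P$ be the corresponding sets of constants.
  Comparisons among the coordinates of $v,v'$ and the points of $D_N$
  are expressed by small forms.  Hence there is an increasing
  bijection $D_N\cup P\to D_N\cup\tilde P$ which fixes $D_N$ and sends
  $(v,v')$ to $(\tilde v,\tilde v')$.  It maps the run underlying
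  $\sigma$ to a run of $\OA_{\tilde P}$, and cycles to cycles.

  Write each value of $\sigma$ as a point of $D_N$ or as a coordinate
  of $v$ or $v'$.  The weight of any factor of $\sigma$ then becomes
  an affine form in $(v,v')$, whose coefficients are multiples of
  $2^{-N}$ of absolute value at most $H$.  The same form gives the
  weight of the image of the factor.  After multiplication by $2^N$,
  the conditions on the prefixes, on the total weight and on the
  weight of the pump are all sign conditions on small forms.  So they
  hold for the image as well.
\end{proof}

We use the following standard fact, see~\cite[Ch.~10]{Sch86}.  A
solvable system of strict and non-strict linear inequalities in $m$
unknowns, with integer coefficients of at most $b$ bits, has a
rational solution whose numerators and common denominator have
$O(m(b+\log m))$ bits.  This bound does not depend on the number of
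inequalities.

\begin{prop}\label{pr:test}
  There is a nondeterministic algorithm which takes an integer
  $w_0\in[0,2H+2]$, accepts if there is a strong chain from $w_0$, and
  accepts only if there is a chain from $w_0$.  It uses space
  $O(k^2N)$, in addition to the space needed to access the edges of
  $\OA$.
\end{prop}

\begin{proof}
  Write a small form as $\ell(z,z')=c+\lambda(z)+\mu(z')$ with
  $\lambda,\mu$ linear.  The \emph{leading sign} of a tuple of reals
  is the sign of its first non-zero entry, or zero if there is none.
  For $z^*,d\in\Real^{k+1}$, consider the tuples
  \begin{equation}\label{eq:lead}
    \bigl(\ell(z_0,z^*),\,\mu(d)\bigr)\qquad\text{and}\qquad
    \bigl(\ell(z^*,z^*),\,\lambda(d),\,\mu(d)\bigr).
  \end{equation}

  The algorithm guesses an accepting state $q$ and rational vectors
  $z^*,d$ whose numerators and common denominator $\Delta$ have
  $O(kN)$ bits.  For all small $\ell$, the entries
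  in~\eqref{eq:lead} are multiples of $1/\Delta$, with numerators
  bounded in absolute value by a fixed integer $\Theta=2^{O(kN)}$.  Put
  \[
    t=1/(3\Theta)\qquad\text{and}\qquad z_i=z^*+t^id\quad(i\ge1).
  \]
  The algorithm accepts if $(z_0,z_1)\in R_{q_0,q}$ and
  $(z_1,z_2)\in R_{q,q}$.  It verifies these conditions by guessing
  the witnesses step by step.  For this it stores the current
  configuration, the accumulated weight, a step counter, and the
  configuration and accumulated weight at the start of the pump.
  Apart from states, these are $O(k)$ numbers of $O(kN)$ bits.

  For every small $\ell$ and $i\ge1$ we have
  \[
    \ell(z_0,z_1)=\ell(z_0,z^*)+t\mu(d),\qquad
    \ell(z_i,z_{i+1})=\ell(z^*,z^*)+t^i\bigl(\lambda(d)+t\mu(d)\bigr).
  \]
  By the choice of $t$, the signs of these two numbers are the leading
  signs of the two tuples in~\eqref{eq:lead}.  In particular, all
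  pairs $(z_i,z_{i+1})$ with $i\ge1$ are equivalent.  If the algorithm
  accepts, then Lemma~\ref{le:equiv} shows that the $z_i$ form a chain.

  Conversely, let $y_1,y_2,\dotsc$ be a strong chain from $w_0$ with
  state $q$ and limit $z^*$.  There are finitely many small forms.
  Passing to a subsequence, we may thus assume that for each of them,
  the signs of $\lambda(y_i-z^*)$ and $\mu(y_i-z^*)$ do not depend on
  $i$.  Choose $i$ so large that for all $j\ge i$ and all small
  $\ell$, the numbers $\ell(z_0,y_i)$ and $\ell(y_i,y_j)$ have the
  signs of $\ell(z_0,z^*)$ and $\ell(z^*,z^*)$, respectively, whenever
  the latter are non-zero.  Put $d=y_i-z^*$.  Then choose $j>i$ so
  large that $|\mu(y_j-z^*)|<|\lambda(d)|$ whenever $\lambda(d)\ne0$.
  Now the signs of $\ell(z_0,y_i)$ and $\ell(y_i,y_j)$ are the leading
  signs of the two tuples in~\eqref{eq:lead}.

  Prescribing the signs of all entries in~\eqref{eq:lead}, for all
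  small $\ell$, amounts to a linear system in the $2k+2$ coordinates
  of $z^*$ and $d$, with integer coefficients of $O(N)$ bits.  We can
  hence replace $(z^*,d)$, without changing any of these signs, by a
  pair which the algorithm can guess.  For this guess, $(z_0,z_1)$ is
  equivalent to $(z_0,y_i)$, and $(z_1,z_2)$ to $(y_i,y_j)$.  By
  Lemma~\ref{le:equiv}, the algorithm accepts.
\end{proof}

\section{Approximability}

We can now solve Problem~\ref{prb:approx}.  Unused clocks may be added
to an automaton, so the assumption $n\ge2$ below is no restriction.

\begin{thm}\label{th:main}
  For reachability, coverability and B\"uchi acceptance, the value of
  an ETA $A$ can be approximated to any precision $\eps$, and it is
  decidable whether it is finite.  If $A$ has $n\ge2$ clocks, this can
  be done in time
  \[
    (\|A\|/\eps)^{2^{O(n\log n)}},
  \]
  and also in space $2^{O(n\log n)}\log^2(\|A\|/\eps)$.
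\end{thm}

\begin{proof}
  Multiply all rates and prices, and the target $y$ if there is one,
  by $2/\eps$.  This multiplies the value by $2/\eps$, so it remains
  to approximate the new value $V$ within $2$.  Let $\OA$ be the order
  automaton of Lemma~\ref{le:translate}, whose edges can be generated
  from $A$ when they are needed.  The test of
  Proposition~\ref{pr:test} runs in nondeterministic space
  $s=2^{O(n\log n)}\log(\|A\|/\eps)$.  It can thus be evaluated
  deterministically in time $2^{O(s)}$, or in space $O(s^2)$ by
  Savitch's theorem.

  By Lemma~\ref{le:chain}(1) and~(3), the test accepts $2H+2$ if and
  only if $V<\infty$.  In that case, binary search finds an integer
  $w_0$ such that the test accepts $w_0$, and either $w_0=0$ or it
  rejects $w_0-1$.  By Lemma~\ref{le:chain}(1) and~(2), we have
  $w_0-1\le V\le w_0+2$.
\end{proof}

\section{Lower Bounds}

We show that exponential space is the right complexity, and that
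Theorem~\ref{th:main} extends neither to bounded batteries nor to two
resources.  Both reductions are written in a small programming
language.

\subsection{Energy Programs}

An \emph{energy program} is a finite nondeterministic flow graph with
an entry and an exit.  It works on registers with values in $[0,1]$,
initially $0$, and on an energy level.  Its instructions are
\[
  x:={?}\qquad\quad x:=e\qquad\quad\kw{assume}\ e\le e'\qquad\quad
  \kw{gain}\ f,
\]
where $x$ is a register, $e,e'$ are registers or the constants $0,1$,
and $f$ is an affine form in the registers with integer coefficients.
The first instruction chooses any value in $[0,1]$, and the last adds
$f$ to the energy.  An execution blocks if an assumption fails or the
energy becomes negative.  Let $\|f\|$ be the sum of the absolute
values of the coefficients of $f$, without the constant term.

\begin{lem}\label{le:compile}
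  A program with $m$ registers can be translated in polynomial time
  into an ETA with $m+1$ clocks, whose feasible runs to the accepting
  state correspond to the terminating executions with the same initial
  energy.  The energy changes only during instructions
  $\kw{gain}\ f$.  If it is $w$ before such an instruction, then it
  stays in $[w,w+2\|f\|]$ until a final price takes it to $w+f$.
\end{lem}

\begin{proof}
  We use a clock $c$ and a clock $c_x$ for each register $x$.  Time is
  divided into rounds, each ended by a transition which checks $c=3$
  and resets $c$.  All guards require that all clocks be at most $3$.
  Every state has, for each $x$, a loop which checks $c_x=3$ and
  resets $c_x$.  At the start of a round we maintain $c_x=2-x$.  A
  first round establishes this by resetting all $c_x$ when $c=1$.

  Let $[x]$ be the guard $c_x=3$, let $[0]$ be $c=1$, and let $[1]$ be
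  $c=2$.  Within a round, $[e]$ can hold only at time $1+e$, and it
  does hold then until the relevant clock is reset.  The instruction
  $x:={?}$ is a round in which $c_x$ is reset under the guard
  $1\le c\le2$, and $x:=e$ is a round in which it is reset under the
  guard $[e]$.  The instruction $\kw{assume}\ e\le e'$ is a round with
  a transition guarded by $[e]$ followed by one guarded by $[e']$.

  For $f=b_0+\sum_ib_ix_i$, the instruction $\kw{gain}\ f$ starts with
  the price $\|f\|$.  For each $i$ there follows a round in which a
  state of rate $b_i$ is entered under $[0]$ and left under $[x_i]$.
  The instruction ends with the price $b_0-\|f\|$.  All other rates
  and prices are $0$.
\end{proof}

We give the accepting state a loop with trivial guard and price $0$,
and we take $y=0$.  The results below then hold for all three
objectives.

\subsection{Exponential Space}

Let $\mathcal M$ be a deterministic counter machine, with counters
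initially $0$, which is promised to stop within $2^{2^m}$ steps.
Given $\mathcal M$ and $m$ in unary, it is EXPSPACE-hard to decide
whether $\mathcal M$ stops in its accepting state.  This follows from
the simulation of space-bounded Turing machines by counter
machines~\cite{FMR68}.  For $0\le j\le m$, put
\[
  E_j=3^{m+1-j},\qquad N_j=(10E_0)^{2^j},\qquad\delta_j=E_j/N_j^3.
\]
Thus $N_{j+1}=N_j^2$, $N_j\ge10E_j$ and $N_m\ge2^{2^m}$.

Our program has registers $u_0,\dotsc,u_m$, and we call $u_j$
\emph{accurate} if $|u_j-1/N_j|\le\delta_j$.  It has procedures
$\kw{Add}_j(x_1,x_2,x_3)$ whose purpose is to check that
$f=x_3-x_1-x_2$ satisfies $|f|\le\delta_j$.  If this holds, we call
the call \emph{accurate}.  The procedure $\kw{Add}_{j+1}$ will call
only $\kw{Add}_j$, so there is no recursion.  We can therefore give
each procedure private registers for copies of its arguments and for
the bits of its return address.

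A number \emph{represents $i$ at level $j$} if its distance from
$i/N_j$ is less than $1/(2N_j)$.  If $x$ and $x'$ represent $i$ and
$i'$, then $x\le x'$ implies $i\le i'$.  Suppose that $u_j$ is
accurate and that, starting from $0$, we add or subtract $u_j$ at most
$N_j+1$ times, each time checked by an accurate call of $\kw{Add}_j$.
The total error is then at most
\begin{equation}\label{eq:err}
  2\delta_j(N_j+1)\le4E_j/N_j^2<1/(2N_j),
\end{equation}
so the result represents the correct integer.

A \emph{level-$j$ loop} with bound $y$ and body $I$ is the following
code.  Here $x$ (its \emph{index}) and $x'$ are private to the loop,
$I$ modifies none of $x,x',y$, and \kw{repeat} executes its block any
number of times.
\[
  \begin{array}{l}
    x:=0;\\
    \kw{repeat}\ \{\,x':={?};\ \ \kw{Add}_j(x,u_j,x');\ \ x:=x';\ \
    \kw{assume}\ x\le y;\ \ I\,\};\\
    \kw{assume}\ y\le x.
  \end{array}
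\]
Let $y$ represent $i\le N_j$; note that the constant $1$ represents
$N_j$.  As long as $u_j$ and the calls are accurate,
\eqref{eq:err} shows that the index represents the number of the
current pass.  The body is thus executed at most $i$ times, and
exactly $i$ times if the loop terminates.  Let $\kw{Rep}^e_j(y,I)$
consist of $e+1$ nested level-$j$ loops around $I$, the outermost with
bound $y$ and the others with bound $1$.  Under the same conditions,
it executes $I$ at most $iN_j^e$ times, and exactly that often if it
terminates.

The procedure $\kw{Add}_0$ is
\[
  \kw{gain}\ N_0^3f;\quad\kw{gain}\ {-2N_0^3f};\quad\kw{gain}\ N_0^3f.
\]
The procedure $\kw{Add}_{j+1}$ consists of six consecutive level-$j$
loops with bound $1$, numbered $e=0,\dotsc,5$.  If $y$ is the index of
loop $e$, then its body is the \emph{swing}
\[
  \kw{Rep}^e_j(y,\kw{gain}\ f);\quad
  \kw{Rep}^e_j(y,\kw{gain}\ {-f});\quad
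  \kw{Rep}^e_j(y,\kw{gain}\ {-f});\quad
  \kw{Rep}^e_j(y,\kw{gain}\ f).
\]
A large swing could produce enough energy to cheat in the calls of
$\kw{Add}_j$.  We prevent this by letting the swings grow gradually.

\begin{lem}\label{le:add}\leavevmode
  \begin{enumerate}
  \item If $u_i=1/N_i$ for all $i<j$ and $f=0$, then $\kw{Add}_j$ has
    a terminating execution in which every gain is $0$.
  \item If $u_i$ is accurate for all $i<j$, and $\kw{Add}_j$ is called
    with energy $w\le E_j$ and returns, then the call is accurate and
    the energy is again $w$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Part (1) follows by induction on $j$, choosing all values exactly.
  We prove (2) by induction as well.  In $\kw{Add}_0$, the energy
  passes through $w+N_0^3f$ and $w-N_0^3f$ and returns to $w$.  Both
  numbers are non-negative, so $|f|\le w/N_0^3\le\delta_0$.

  Consider a call of $\kw{Add}_{j+1}$ with energy $w\le E_{j+1}$.  We
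  show by induction along its execution that every call of
  $\kw{Add}_j$ is made with energy at most $E_j$.  Suppose that this
  holds for all earlier calls.  Then these were accurate and preserved
  the energy, so all loops have counted correctly so far.  Define the
  \emph{amplitude} of a swing in loop $e$ as $t=iN_j^e$, where $y$
  represents $i$.  A completed swing takes the energy from $w$ through
  $w+tf$ and $w-tf$ back to $w$, which implies
  \begin{equation}\label{eq:swing}
    t|f|\le w\le E_{j+1}.
  \end{equation}
  The successive amplitudes are
  $1,2,\dotsc,N_j,\ N_j,2N_j,\dotsc,N_j^2,\ \dotsc,N_j^6$, and each is
  at most twice the previous one.  If the present call occurs between
  swings, the energy is $w$.  Otherwise the current swing satisfies
  $t|f|\le2E_{j+1}$, by~\eqref{eq:swing} for the previous swing, or by
  $|f|\le2$ if it is the first.  The energy is then at most
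  $w+t|f|\le3E_{j+1}=E_j$, as claimed.

  When $\kw{Add}_{j+1}$ returns, the energy is therefore $w$, and
  \eqref{eq:swing} holds for $t=N_j^6=N_{j+1}^3$.  This says that
  $|f|\le\delta_{j+1}$.
\end{proof}

\begin{thm}\label{th:expspace}
  For each of the three objectives, Problem~\ref{prb:gap} is
  EXPSPACE-complete.  For every fixed number $n\ge2$ of clocks it is
  PSPACE-complete, and it is solvable in polynomial time if in
  addition all numbers are written in unary.
\end{thm}

\begin{proof}
  The upper bounds follow from Theorem~\ref{th:main} with precision
  $\eps/3$.  PSPACE-hardness holds already when all rates and prices
  are $0$, because reachability in timed automata with two clocks is
  PSPACE-complete~\cite{FJ15}.  For EXPSPACE-hardness, we use the
  following main program.
  \begin{enumerate}
  \item Guess $u_0$, and gain $g$, $-2g$ and $g$ in turn, where
    $g=N_0^3u_0-N_0^2$.
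  \item For $j=0,\dotsc,m-1$, guess $u_{j+1}$ and set $x:=0$.  Inside
    two nested level-$j$ loops with bound $1$, execute
    ``$x':={?};\ \kw{Add}_{j+1}(x,u_{j+1},x');\ x:=x'$''.  Then
    $\kw{assume}\ 1\le x$.
  \item Simulate $\mathcal M$ with one register $x$ for each counter,
    and exit if it accepts.  An increment is
    ``$x':={?};\ \kw{Add}_m(x,u_m,x');\ x:=x'$''.  The decrementing
    branch of a test is
    ``$x':={?};\ \kw{Add}_m(x',u_m,x);\ x:=x'$'', and the zero branch
    is $\kw{assume}\ x\le0$.
  \end{enumerate}
  The program has polynomial size, since the only large constants in
  it are of order $N_0^3$.  If $\mathcal M$ accepts, then exact
  guesses give a terminating execution from energy $0$, by
  Lemma~\ref{le:add}(1).

  Conversely, consider a terminating execution from energy
  $w_0\le3=E_m$.  Part~(1) of the program enforces $|g|\le3$, so $u_0$
  is accurate.  Suppose that $u_0,\dotsc,u_j$ are accurate and that
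  the energy is $w_0$ when stage $j$ of part~(2) begins.  By
  Lemma~\ref{le:add}(2), all calls in this stage are accurate and
  preserve the energy.  The body is thus executed $N_{j+1}$ times and
  takes $x$ from $0$ to $1$.  Hence
  $|1-N_{j+1}u_{j+1}|\le N_{j+1}\delta_{j+1}$, so $u_{j+1}$ is
  accurate.

  In part~(3), \eqref{eq:err} shows by induction that during the first
  $N_m$ steps, each register represents its counter at level $m$.
  Indeed, no wrong branch can be taken: a number which represents $-1$
  is negative, and one which represents a positive integer is
  positive.  As $\mathcal M$ stops within $N_m$ steps, it accepts.

  The ETA given by Lemma~\ref{le:compile} thus has value $0$ if
  $\mathcal M$ accepts, and value at least $3$ otherwise.
\end{proof}

\subsection{Bounded Batteries}

There are two usual ways to model a battery of capacity
$U$~\cite{BFLMS08}.  Under a \emph{weak} bound, energy in excess of
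$U$ is discarded.  Under a \emph{hard} bound, runs whose energy
exceeds $U$ are forbidden.  Every run which respects the hard bound is
also a run under the weak bound.

\begin{thm}\label{th:battery}
  Let $U\ge11$ be an integer.  No algorithm distinguishes the
  following two cases for ETAs with seven clocks:
  \begin{enumerate}
  \item the objective is met by a run from initial energy $0$ whose
    energy stays in $[0,11]$;
  \item under the weak bound $U$, the objective is not met by any
    feasible run from any initial energy in $[0,U]$.
  \end{enumerate}
\end{thm}

\begin{proof}
  For a linear form $f$ with $\|f\|\le5$, let $\kw{pos}(f)$ consist of
  $U+1$ copies of
  \[
    \kw{repeat}\ \{\,\kw{gain}\ f\,\};\quad\kw{gain}\ {-1}.
  \]
  Under the weak bound, the translation of $\kw{gain}\ f$ increases
  the energy by at most $f$.  So if $f\le0$, then $\kw{pos}(f)$ loses
  at least $U+1$ and cannot be passed.  If $f>0$, it can be passed by
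  repeating $\kw{gain}\ f$ only while the energy is below $1$.  By
  Lemma~\ref{le:compile}, the energy of the automaton then stays in
  $[0,11]$.

  We reduce from the halting problem for deterministic machines with
  two counters $n_1,n_2$, initially $0$~\cite{Min67}.  The program has
  six registers $u,e,e',x_1,x_2,x'$ and maintains the invariant
  \begin{equation}\label{eq:inv}
    |x_i-n_iu|\le e<u/2\qquad(i=1,2).
  \end{equation}
  It starts with ``$u:={?};\ \kw{pos}(u)$''.  To change $n_i$ by
  $b\in\{1,-1\}$, it executes, with $g=x'-x_i-bu$,
  \begin{gather*}
    x':={?};\quad e':={?};\quad\kw{pos}(e'-e-g);\quad\kw{pos}(e'-e+g);\\
    \kw{pos}(u-2e');\quad x_i:=x';\quad e:=e'.
  \end{gather*}
  The tests enforce $e+|g|<e'<u/2$, so \eqref{eq:inv} is preserved.
  The zero branch of a test executes $\kw{pos}(u-2x_i)$, and the
  non-zero branch executes $\kw{pos}(2x_i-u)$ before decrementing.
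  By~\eqref{eq:inv}, these can be passed only if $n_i=0$ and $n_i>0$,
  respectively.  The program exits when the machine halts.

  If the machine does not halt, we are therefore in case~(2).  If it
  halts after $t$ steps, choose $u=1/(t+1)$, keep $x_i=n_iu$ exactly,
  and increase $e$ by $u/(2t+2)$ at each update.  All tested forms are
  then positive, and we are in case~(1).
\end{proof}

\begin{cor}
  For ETAs with seven clocks, the least sufficient capacity, weak or
  hard, cannot be approximated within any constant factor.  The same
  holds for the least total initial supply in automata with two
  unbounded resources, both of which must stay non-negative.
\end{cor}

\begin{proof}
  The least capacity is at most $11$ in case~(1) and at least $U$ in
  case~(2), and $U$ is arbitrary.  For the second claim, add a
  resource whose rates and prices are the negatives of those of the
  first.  A run is then feasible from $(w_1,w_2)$ precisely if the
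  first resource stays in $[0,w_1+w_2]$.  So $(0,11)$ suffices in
  case~(1), while no pair with $w_1+w_2\le U$ suffices in case~(2).
\end{proof}

\section{Conclusion}

We have shown that the least initial energy of a timed automaton can
be approximated for any number of clocks, and we have determined the
complexity of doing so.  For a single resource with unbounded storage,
undecidability thus concerns only initial energies which are exactly
equal to the value.  Bounded storage is different, because a cycle of
arbitrarily small positive weight can be forced to run again and
again, which turns it into an exact test on the clocks.

Some questions remain.  The exponent $2^{O(n\log n)}$ in
Theorem~\ref{th:main} is too large for a direct implementation of our
algorithm, and it would be useful to have a method which refines the
grid only where this is needed.  We have also not tried to minimize
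the number of clocks in Theorem~\ref{th:battery}, and we do not know
for how many clocks the capacity of a battery can still be
approximated.

\end{document}
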